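\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{On cocycle superrigidity for random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\car}{\curvearrowright}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\Uf}{\mathcal U_{\mathrm{fin}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
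\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
Peterson and Sinclair proved that Bernoulli shifts of a group $\G$ are $\Uf$-cocycle superrigid when $L\G$ is $L^2$-rigid. We remove the assumption that the coordinates are independent. For every shift-invariant probability measure, every $\Uf$-valued cocycle descends to the tail $\sigma$-algebra modulo compact subgroups. When the tail is trivial, cohomology classes correspond bijectively to conjugacy classes of homomorphisms from a single compact extension of $\G$. For Markov random fields the same conclusions hold as soon as the Bernoulli shift is superrigid. We deduce orbit equivalence superrigidity for free factors of tail-trivial fields over icc groups with $L^2$-rigid von Neumann algebra.
\end{abstract}

\maketitle

\section*{Introduction}

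An orbit equivalence between free measure-preserving actions is encoded by a cocycle, and the most effective way to recover an action from its orbits is to classify all of its cocycles. Popa \cite{Po07,Po08} did this for Bernoulli shifts of property (T) groups and of nonamenable products of infinite groups, by playing the rigidity of the group against a malleable deformation of the action.

We recall the terminology. A \textbf{cocycle} for a probability measure-preserving action $\G\car(X,\mu)$ of a countable group is a family of measurable maps $\w_g$ from $X$ to a Polish group $\GG$ with $\w_{gh}(x)=\w_g(x)\w_h(g^{-1}x)$ a.e. It is \textbf{cohomologous} to the cocycles
\[
\w^b_g(x)=b(x)^{-1}\w_g(x)b(g^{-1}x),\qquad b:X\to\GG\ \text{measurable}.
\]
The class $\Uf$ consists of the closed subgroups of unitary groups of tracial von Neumann algebras with separable predual. It contains all countable groups and all compact metrizable groups. The action is \textbf{$\Uf$-cocycle superrigid} if every cocycle into such a group is cohomologous to a homomorphism. Peterson's notion of $L^2$-rigidity \cite{Pe}, recalled in Section \ref{sec:l2}, covers both of Popa's cases.

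\medskip
\noindent{\bf The Peterson--Sinclair Theorem} (\cite{PS}). {\it Bernoulli shifts of a countable group with $L^2$-rigid von Neumann algebra are $\Uf$-cocycle superrigid.}
\medskip

More groups have since been treated. Ioana and Tucker-Drob obtained the conclusion for nonamenable inner amenable groups \cite{TD}, and Bowen and Tucker-Drob showed that it is invariant under measure equivalence \cite{BTD}. As for more general actions, Popa's theorems apply to Gaussian actions \cite{Fu,Po08} and pass to suitable quotients \cite{Po07,PV08}, and Drimbe extended them to coinduced actions \cite{Dr}. In each case the deformation is built from an independent or a Gaussian structure.

Here we assume no such structure. A \textbf{random field} over $\G$ is any shift-invariant probability measure $\mu$ on $X=X_0^\G$, where $X_0$ is a standard Borel space. For finite $F\subset\G$, let $E_F$ be the conditional expectation given the coordinates outside $F$. The \textbf{tail} is the $\sigma$-algebra of events fixed by every $E_F$.

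\begin{thm}\label{thm:A}
Let $\G$ be a nonamenable countable group such that $L\G$ is $L^2$-rigid, and let $\mu$ be a random field over $\G$ with trivial tail. There are an extension
\[
1\to K_\mu\to\G_\mu\to\G\to1,
\]
with $K_\mu$ compact and open and $\G_\mu\in\Uf$, and a $\G_\mu$-valued cocycle $\w^\mu$, with $\w^\mu_g$ lying over $g$, which have the following properties.
\begin{enumerate}
\item For every $\GG\in\Uf$, the map $\phi\mapsto\phi\circ\w^\mu$ induces a bijection from the conjugacy classes of continuous homomorphisms $\G_\mu\to\GG$ onto the cohomology classes of $\GG$-valued cocycles. In particular, the action is $\Uf$-cocycle superrigid if and only if $K_\mu$ is trivial.
\item The group $K_\mu$ is trivial if $\mu$ is a product measure. It is also trivial if $X_0$ is countable and there is a constant $C$ such that, for all finite $F\subset\G$ and $f\in L^2(X,\mu)$,
\begin{equation}\label{eq:ES}
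\|f-E_Ff\|^2\le C\sum_{h\in F}\|f-E_{\{h\}}f\|^2.
\end{equation}
\end{enumerate}
\end{thm}

The case of product measures is the Peterson--Sinclair Theorem. Other tail-trivial fields are the invariant Gibbs measures which are extremal among all Gibbs measures for their specification \cite{Ge}, the finitely dependent fields, and the invariant determinantal measures, including the free and wired spanning forests \cite{Ly}. Such a field need not be a factor of a Bernoulli shift: if $\Z^2<\G$, place independent copies of Hoffman's non-Bernoulli tail-trivial field \cite{Ho,dHS} on the cosets. Inequality \eqref{eq:ES} holds for finite spin systems under Dobrushin's condition \cite{Wu}. The group $K_\mu$ cannot be dispensed with, as Popa's compact quotients of Bernoulli shifts show (Remark \ref{rem:example}).

With no assumption on $\mu$, the tail is the only further source of cocycles.

\begin{thm}\label{thm:B}
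Let $\G$ be as in Theorem \ref{thm:A}, and let $\mu$ be any random field over $\G$. Every cocycle into a group $\GG\in\Uf$ is cohomologous to a cocycle $\w$ for which there is a tail-measurable family of compact subgroups $K_x<\GG$ such that, for every $g\in\G$,
\[
\w_g(x)K_{g^{-1}x}\w_g(x)^{-1}=K_x\quad\text{a.e.},
\]
and the coset $K_x\w_g(x)$ is a tail-measurable function of $x$.
\end{thm}

A field is \textbf{Markov} if there is a finite set $D\ni e$ such that, for every finite $F$, the conditional law of $x_F$ given $x_{\G\setminus F}$ depends only on $x_{FD\setminus F}$. For these fields we obtain the optimal hypothesis on the group. In particular, the groups of \cite{TD,BTD} are covered.

\begin{thm}\label{thm:C}
Let $\G$ be a nonamenable countable group. The following are equivalent.
\begin{enumerate}
\item The Bernoulli shift $\G\car[0,1]^\G$ is $\Uf$-cocycle superrigid.
\item The conclusion of Theorem \ref{thm:B} holds for every Markov field over $\G$, and that of Theorem \ref{thm:A} holds for every tail-trivial one.
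\end{enumerate}
\end{thm}

Call a cocycle $\w$ a \textbf{homomorphism modulo $K$} if each $\w_g$ takes its values in a single coset of $K$ in the normalizer of $K$.

\begin{cor}\label{cor:D}
Let $\mu$ be a tail-trivial field over a nonamenable group $\G$. Suppose that $L\G$ is $L^2$-rigid, or that $\mu$ is Markov and $\G\car[0,1]^\G$ is $\Uf$-cocycle superrigid. Let $\G\car X'$ be any factor of $\G\car(X,\mu)$.
\begin{enumerate}
\item Every $\Uf$-valued cocycle for $\G\car X'$ is cohomologous to a homomorphism modulo a compact subgroup.
\item If $\G$ is icc and $\G\car X'$ is free, then every free action which is orbit equivalent to $\G\car X'$ is conjugate to it.
\end{enumerate}
\end{cor}

If $\G$ is a hyperbolic group with property (T), or a product of at least two nonelementary hyperbolic groups, then uniqueness of the Cartan subalgebra \cite{PV14} makes the actions in (2) W$^*$-superrigid.

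The proof has three steps. We first follow \cite{PS} in applying $L^2$-rigidity to the copy of $L\G$ twisted by the cocycle. Our derivation is the one which generates the Glauber dynamics of $\mu$. No malleable deformation is available, so Popa's untwisting argument does not apply. Instead we show that $\w_g(x)\w_g(y)^{-1}$ converges as $g\to\infty$ when $y$ is obtained from $x$ by resampling a finite set. Such holonomies are a standard tool for continuous cocycles over subshifts \cite{Sc,CJ}. The third and main step is to prove that the holonomies remain tight as the finite set grows. Otherwise the dynamics would produce an unbounded amount of von Neumann entropy, and recording where in $\G$ it is produced would give an invariant mean. This step was suggested by the entropy inequalities for factors of i.i.d.\ in \cite{CHV}.

We have not been able to decide whether Theorem \ref{thm:C} remains true without the Markov assumption.

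\section{Preliminaries}

Throughout, $\G$ is countable and nonamenable, $F$ and $B$ denote finite subsets of $\G$, and Hilbert spaces are separable.

\subsection{Random fields}
We give $X_0$ a compact metrizable topology which generates its Borel structure. The shift is $(gx)_h=x_{g^{-1}h}$, and $\sigma_g(\xi)=\xi\circ g^{-1}$. A \textbf{cylinder function} is a bounded function of finitely many coordinates. The projections $E_F$ act on $L^2(X,\HH)$ for every Hilbert space $\HH$. They satisfy $\sigma_gE_F\sigma_g^{-1}=E_{gF}$, and as $F\uparrow\G$ they decrease to the conditional expectation $E_\infty$ onto the tail.

Let $\lambda_F$ be the law of the pair $(x,y)$, where $x$ has law $\mu$ and $y$ is obtained by redrawing $x_F$ from its conditional law given $x_{\G\setminus F}$. For $\xi\in L^2(X,\HH)$ we have
\begin{equation}\label{eq:basic}
\int\|\xi(x)-\xi(y)\|^2d\lambda_F=2\|(1-E_F)\xi\|^2,\qquad \lim_{g\to\infty}\|(1-E_F)\sigma_g\xi\|=0.
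\end{equation}
The limit follows by approximating $\xi$ by cylinder functions. Let $\mu_x$ be the conditional measures of $\mu$ given the tail, and put $d\lambda_\infty(x,y)=d\mu_x(y)\,d\mu(x)$.

\begin{lem}\label{lem:mixing}
Every $\G$-invariant function in $L^2(\lambda_\infty)$ is a tail-measurable function of the first variable. In particular, tail-trivial fields are weakly mixing.
\end{lem}

\begin{proof}
Let $f,f'$ be cylinder functions. Given $F$, for all but finitely many $g$ we have
\[
E_\infty(f'\sigma_gf)-E_\infty(f')E_\infty(\sigma_gf)=E_\infty\big((E_Ff'-E_\infty f')\sigma_gf\big).
\]
Hence the left side tends to $0$ in $L^2$ as $g\to\infty$. Applying this in both variables shows that the representation of $\G$ on the orthogonal complement of the tail-measurable functions in $L^2(\lambda_\infty)$ is mixing.
\end{proof}

\subsection{Target groups}
Let $\GG$ be a closed subgroup of $\UU(M)$, with $(M,\tau)$ tracial. The metric $\|u-v\|_2$ is bi-invariant, and $\GG$ is closed in $L^2M$. Taking direct sums of algebras shows that $\Uf$ is closed under countable products.

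Let $\RR$ be the countable family of representations
\[
\pi(u)=u^{\otimes k}\otimes\bar u^{\otimes l}\in M_\pi=M^{\overline\otimes k}\,\overline\otimes\,(M^{op})^{\overline\otimes l},\qquad k,l\ge0,
\]
where $\bar u=(u^*)^{op}$ and $\pi(u)$ acts on $L^2M_\pi$ by left multiplication. Their coefficients span a unital $*$-algebra of bounded continuous functions which separates the points of $\GG$. By the monotone class theorem, a probability measure $m$ on $\GG$ is determined by the contractions $\pi(m)=\int\pi\,dm\in M_\pi$, $\pi\in\RR$. We write $\check m$ for the image of $m$ under inversion. We will use that a probability measure on $\GG$ with $m*m=m$ is the Haar measure of a compact subgroup \cite[Chapter III, Theorem 3.1]{Pa}.

\subsection{$L^2$-rigidity and spectral gap}\label{sec:l2}
We use the definition in \cite{PS}. A tracial von Neumann algebra $N$ is \textbf{$L^2$-rigid} if the following holds. Let $N\subset\MM$ be a trace-preserving inclusion, and let $\delta$ be a densely defined closable real derivation from $\MM$ into a Hilbert bimodule which, as an $N$-$N$ bimodule, embeds in a multiple of $L^2N\otimes L^2N$. Then $\zeta_\alpha=(\alpha/(\alpha+\delta^*\bar\delta))^{1/2}$ converges to the identity uniformly in $\|\cdot\|_2$ on the unit ball of $N$ as $\alpha\to\infty$.

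Since $\G$ is nonamenable, we may fix a finite set $S\subset\G$ and $\e_0>0$ such that
\begin{equation}\label{eq:gap}
\max_{s\in S}\|s\cdot\xi-\xi\|\ge\e_0\|\xi\|
\end{equation}
for every vector $\xi$ in a multiple of the left-regular representation.

\section{Deformations}

\subsection{The Glauber deformation}\label{sec:glauber}
Fix finite sets $\{e\}=F_1\subset F_2\subset\cdots$ with union $\G$, and put $r_n=2^{-n}|F_n|^{-2}$. Let $P=(P_F)$ be a family of projections on a Hilbert space which decreases as $F$ grows, with limit $P_\infty$. Define
\[
Q_P(\xi)=\sum_{h\in\G}\sum_{n\ge1}r_n\|(1-P_{hF_n})\xi\|^2\in[0,\infty].
\]
This form is lower semicontinuous, hence closed on the subspace where it is finite. Suppose that this subspace is dense. Then $Q_P$ is the form of a positive self-adjoint operator $L_P$, whose kernel is the range of $P_\infty$. Thus $e^{-tL_P}$ tends strongly to $1$ as $t\to0$ and to $P_\infty$ as $t\to\infty$. By the monotone convergence theorem for forms \cite{Si}, $e^{-tL_P}$ is the strong limit of the semigroups associated with the finite partial sums of $Q_P$. These are countable convex combinations of products of the $P_F$.

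For $P=E$ we write $Q$ and $L$. The semigroup $e^{-tL}$ corresponds to resampling each block $hF_n$ at rate $r_n$. The blocks which meet $B$ have total rate at most $|B|$, so $Q$ is finite on cylinder functions.

\begin{defn}
A random field is \textbf{tame} if for every tracial $M$, every cocycle $\w$ into $\UU(M)$ and every $\e>0$, there are $C<\infty$ and $a_g\in L^2(X,L^2M)$ such that
\[
\|a_g-\w_g\|\le\e\quad\text{and}\quad Q(a_g)\le C\qquad\text{for all }g\in\G.
\]
\end{defn}

The rigidity hypotheses on $\G$ are used only to prove tameness.

\subsection{Derivations from random fields}

\begin{prop}\label{prop:l2}
If $L\G$ is $L^2$-rigid, then every random field over $\G$ is tame.
\end{prop}

\begin{proof}
Put $A=L^\infty(X)\,\overline\otimes\,M$ and $\MM=A\rtimes\G$. The unitaries $\tilde u_g=\w_gu_g$ generate a copy $N$ of $L\G$. Let $e_n$ be the Jones projection of the subalgebra $E_{F_n}(A)\subset\MM$. Let $\HH_n=L^2\langle\MM,e_n\rangle$, and let $\KK_n\subset\HH_n$ be the closed span of $Ae_nA$. The subspaces
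\[
u_k\KK_nu_l=\tilde u_k\KK_n\tilde u_l,\qquad k,l\in\G,
\]
are mutually orthogonal and span $\HH_n$. Hence $\HH_n$ is a multiple of $L^2N\otimes L^2N$ as an $N$-$N$ bimodule.

The projection $T_n=\sum_hu_he_nu_h^*$ commutes with every $u_g$. On the $*$-algebra of finite sums $z=\sum_g z_gu_g$, with $z_g\in A$ cylinder functions, define
\[
\delta(z)=\bigoplus_n i\sqrt{r_n/2}\,[z,T_n].
\]
We have $[z_gu_g,T_n]=\sum_hu_h[\sigma_{h^{-1}}(z_g),e_n]u_{h^{-1}g}$. This is a finite sum, and its $h$-th term has squared norm $2\|(1-E_{hF_n})z_g\|^2$. The terms belonging to distinct pairs $(g,h)$ are orthogonal. Therefore $\delta$ takes values in $\bigoplus_n\HH_n$, and
\begin{equation}\label{eq:energy}
\|\delta(z)\|^2=\sum_gQ(z_g).
\end{equation}
The map $\delta$ is a derivation, and it is real for the involution given by the adjoint. The right side of \eqref{eq:energy} is a closed form on $L^2\MM$. So $\delta$ is closable, and \eqref{eq:energy} holds on the domain of $\bar\delta$.

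Choose $\alpha$ with $\|\zeta_\alpha(\tilde u_g)-\tilde u_g\|_2\le\e$ for all $g$, and let $a_g$ be the $g$-th Fourier coefficient of $\zeta_\alpha(\tilde u_g)$. Then $\|a_g-\w_g\|\le\e$ and $Q(a_g)\le\|\bar\delta\zeta_\alpha(\tilde u_g)\|^2\le\alpha$.
\end{proof}

\subsection{Deformations of Markov fields}
For a Markov field the dynamics can be driven by independent noise, through the usual graphical construction. We combine this with Popa's spectral gap argument \cite{Po08}.

\begin{prop}\label{prop:markov}
If $\G\car Z=[0,1]^\G$ is $\Uf$-cocycle superrigid, then every Markov field over $\G$ is tame.
\end{prop}

\begin{proof}
For each $n$, realize the conditional law of $x_{F_n}$ by a Borel function of $x_{F_nD\setminus F_n}$ and a uniform random variable. Translate this rule to the blocks $hF_n$. For $z\in Z$, let $z_h$ encode independent Poisson clocks of rates $r_n$, $n\ge1$, whose rings carry independent uniform marks. When clock $(h,n)$ rings, redraw the block $hF_n$ using the mark.

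The state of a site $k_0$ at time $t$ can be affected only through chains of rings $(h_1,n_1),\dots,(h_j,n_j)$ at decreasing times, joined by sites $k_i$ with $k_{i-1}\in h_iF_{n_i}$ and $k_i\in h_iF_{n_i}D$. Since $\sum_nr_n|F_n||F_nD|\le|D|$, the expected number of chains of length $j$ is at most $(t|D|)^j/j!$. Thus there are almost surely finitely many chains. We obtain an equivariant map $\Phi_t:X\times Z\to X$, the configuration at time $t$. Each of its coordinates agrees with that of the process run with a sufficiently large finite set of clocks. These finite processes preserve $\mu$, and their transition operators converge to $e^{-tL}$ by Section \ref{sec:glauber}. Hence $\Phi_t$ has law $\mu$, and $\int\xi(\Phi_t(\cdot,z))\,dz=e^{-tL}\xi$.

Given $\w$, let $\MM$ be as in the previous proof. Then
\[
W_g(z)=\w_g(\Phi_t(\cdot,z))\,u_g\in\UU(\MM)
\]
is a cocycle for $\G\car Z$. Writing $\Var(W)=\|W-\int W\,dz\|^2$, we have $\Var(W_g)=1-\|e^{-tL}\w_g\|^2$. By hypothesis, $W_g(z)=v(z)\rho(g)v(g^{-1}z)^*$ for a homomorphism $\rho:\G\to\UU(\MM)$ and a measurable map $v:Z\to\UU(\MM)$.

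Put $\xi(z,z')=v(z)^*v(z')$ and $a=\int v\,dz$. Then
\[
\rho(s)\xi(s^{-1}z,s^{-1}z')\rho(s)^*=v(z)^*W_s(z)W_s(z')^*v(z'),
\]
and the squared distance from this function to $\xi$ is $2\Var(W_s)$. By Fell's absorption principle, the representation on $L^2\MM\otimes L^2_0(Z\times Z)$ which appears on the left embeds in a multiple of the regular representation. So \eqref{eq:gap} gives
\[
\Var(v)=1-\|a\|_2^2\le1-\|a^*a\|_2^2=\|\xi-a^*a\|^2\le2\e_0^{-2}\max_{s\in S}\Var(W_s).
\]
Also $\Var(W_g)\le\|W_g-a\rho(g)a^*\|^2\le4\Var(v)$. Therefore
\[
\|\w_g-e^{-tL}\w_g\|^2\le1-\|e^{-tL}\w_g\|^2\le8\e_0^{-2}\max_{s\in S}\big(1-\|e^{-tL}\w_s\|^2\big).
\]
The right side is independent of $g$ and tends to $0$ with $t$. Since $Q(e^{-tL}\w_g)\le1/t$, we may take $a_g=e^{-tL}\w_g$ with $t$ small.
\end{proof}

\section{Holonomy}\label{sec:holonomy}

From now on $\mu$ is a tame field and $\w$ is a cocycle into a closed subgroup $\GG$ of $\UU(M)$.

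\begin{prop}\label{prop:holonomy}
For every $F$, the limit
\[
\beta_F(x,y)=\lim_{g\to\infty}\w_g(x)\w_g(y)^{-1}\in\GG
\]
exists in $\lambda_F$-measure. It satisfies
\begin{equation}\label{eq:equiv}
\beta_{gF}(x,y)=\w_g(x)\beta_F(g^{-1}x,g^{-1}y)\w_g(y)^{-1}.
\end{equation}
Replacing $\w$ by $\w^b$ replaces $\beta_F(x,y)$ by $b(x)^{-1}\beta_F(x,y)b(y)$.
\end{prop}

\begin{proof}
Let $\KK=L^2(\lambda_F,L^2M)$, and define $f:\G\to\KK$ by $f(k)(x,y)=\w_k(x)\w_k(y)^*$. Choose $n$ with $F\subset F_n$. Given $\e>0$, take $C$ and $a_g$ from the definition of tameness. The cocycle identity and \eqref{eq:basic} give
\[
\|f(kg)-f(k)\|=\sqrt2\,\|(1-E_{k^{-1}F})\w_g\|\le\sqrt2\,\e+\sqrt2\,\|(1-E_{k^{-1}F_n})a_g\|.
\]
Thus every function $f(\cdot\,g)-f$ belongs to $c_0(\G,\KK)$, and lies within $\sqrt2\,\e$ of the ball of radius $(2C/r_n)^{1/2}$ in $\ell^2(\G,\KK)$. This ball is convex and weakly compact in $c_0(\G,\KK)$. By Grothendieck's lemma \cite[Chapter XIII]{Di}, a weakly closed set which can be approximated uniformly by weakly compact sets is weakly compact. So the closed convex hull of $\{f(\cdot\,g)-f:g\in\G\}$ is weakly compact.

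This hull is invariant under the affine isometric action $\eta\mapsto(\eta+f)(\cdot\,g)-f$ of $\G$. By the Ryll-Nardzewski theorem there is a fixed point $\eta\in c_0(\G,\KK)$. Then $\eta+f$ is constant, so $f$ has a limit at infinity.

Formula \eqref{eq:equiv} follows from the cocycle identity. The last assertion holds because $b(g^{-1}x)b(g^{-1}y)^{-1}\to1$ in $\lambda_F$-measure, by \eqref{eq:basic}.
\end{proof}

For a continuous unitary representation $\pi$ of $\GG$ on $\HH_\pi$, define $P_F^\pi$ on $L^2(X,\HH_\pi)$ by
\begin{equation}\label{eq:P}
\ip{P^\pi_F\xi}{\eta}=\int\ip{\pi(\beta_F(x,y))\xi(y)}{\eta(x)}\,d\lambda_F(x,y).
\end{equation}
By Proposition \ref{prop:holonomy} and dominated convergence,
\begin{equation}\label{eq:limit}
P^\pi_F=\lim_{g\to\infty}\pi(\w_g)E_F\pi(\w_g)^*\quad\text{strongly}.
\end{equation}
Hence the $P_F^\pi$ are projections, and they decrease as $F$ grows. Expanding the square gives
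\[
2\|(1-P_F^\pi)\xi\|^2=\int\|\xi(x)-\pi(\beta_F(x,y))\xi(y)\|^2\,d\lambda_F,
\]
so the range of $P^\pi_F$ consists of the $\xi$ with $\xi(x)=\pi(\beta_F(x,y))\xi(y)$ for $\lambda_F$-a.e.\ $(x,y)$. By \eqref{eq:equiv}, the unitaries $U_g=\pi(\w_g)\sigma_g$ satisfy $U_gP_F^\pi U_g^*=P^\pi_{gF}$.

\begin{lem}\label{lem:dense}
For $\pi\in\RR$, the form $Q_{P^\pi}$ is densely defined.
\end{lem}

\begin{proof}
Replacing $\w$ by $\pi\circ\w$, we may assume that $\pi$ is left multiplication on $L^2M$. Let $\eta$ be a bounded $M$-valued function of $x_B$, and take $\e,C,a_g$ as in the definition of tameness. The vectors $\xi_g=\w_ga_g^*\eta$ are within $\e\|\eta\|_\infty$ of $\eta$. Treating separately the blocks which meet $B$, we obtain
\[
\sum_{h,n}r_n\|(1-\w_gE_{hF_n}\w_g^*)\xi_g\|^2=Q(a_g^*\eta)\le\|\eta\|_\infty^2\big(C+|B|(1+\e)^2\big).
\]
Let $\xi$ be a weak limit of $\xi_g$ along a sequence $g\to\infty$. By \eqref{eq:limit}, $(1-\w_gE_F\w_g^*)\xi_g\to(1-P_F^\pi)\xi$ weakly for every $F$. Fatou's lemma gives $Q_{P^\pi}(\xi)<\infty$, and $\|\xi-\eta\|\le\e\|\eta\|_\infty$.
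\end{proof}

\section{Entropy and tightness}

In this section $\pi(u)=u\otimes\bar u$, which we view as conjugation by $u$ on the Hilbert--Schmidt operators on $L^2M$. Write $P=P^\pi$, $\HH=L^2(X,\HH_\pi)$ and $\Tr(\rho)=\int\tr(\rho(x))\,d\mu(x)$. Let $\HH_+$ be the cone of functions whose values are positive operators. Each $P_F$ preserves $\HH_+$, preserves the trace of positive elements, and does not increase the essential supremum of the operator norm. By Lemma \ref{lem:dense} and Section \ref{sec:glauber}, we may define $\rho_t=e^{-tL_P}\rho$, and $\rho_t\in\HH_+$ whenever $\rho\in\HH_+$.

The entropy of $\rho_t$ may be infinite, so we use a truncated version. Let $\psi(r)=(1+r)\log(1+r)-r$, so that $\psi'(r)=\log(1+r)$. For $a,b\in\HH_+$ put
\[
\Psi(a)=\Tr\psi(a),\qquad J(a,b)=\ip{a-b}{\psi'(a)-\psi'(b)}.
\]

\begin{lem}\label{lem:convex}
For $a,b\in\HH_+$ we have $\|\psi'(a)-\psi'(b)\|\le\|a-b\|$ and
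\[
0\le\Psi(b)-\Psi(a)-\ip{b-a}{\psi'(a)}\le\tfrac12\|b-a\|^2.
\]
The function $J$ is nonnegative and jointly convex.
\end{lem}

\begin{proof}
It suffices to argue at each point of $X$. Take orthonormal eigenbases $(e_j)$ of $a$ and $(f_k)$ of $b$. Each of the traces and squared norms in question is the sum, with weights $|\ip{e_j}{f_k}|^2$, of the same expression in the corresponding eigenvalues. The inequalities therefore follow from $0\le\psi''\le1$.

For matrices, $J(a,b)=H(1+a,1+b)+H(1+b,1+a)$, where $H(c,d)=\tr\, c(\log c-\log d)$ is the relative entropy. This is jointly convex by the theorem of Lieb and Lindblad \cite{Li}. The general case follows by compressing to finite-dimensional subspaces, since $J$ is continuous in the Hilbert--Schmidt norm.
\end{proof}

\begin{lem}\label{lem:production}
For $\rho\in\HH_+$,
\[
\int_0^\infty\sum_{h,n}r_nJ(\rho_t,P_{hF_n}\rho_t)\,dt=\Psi(\rho)-\Psi(P_\infty\rho).
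\]
\end{lem}

\begin{proof}
The description of the range of $P_F$ shows that it contains $\psi'(P_Fa)$ for every $a\in\HH_+$. Consequently,
\[
\|(1-P_F)\psi'(a)\|\le\|\psi'(a)-\psi'(P_Fa)\|\le\|(1-P_F)a\|
\]
and $\ip{(1-P_F)a}{(1-P_F)\psi'(a)}=J(a,P_Fa)$. So $\psi'(\rho_t)$ lies in the form domain for $t>0$, and Lemma \ref{lem:convex} gives
\[
-\frac d{dt}\Psi(\rho_t)=\ip{L_P\rho_t}{\psi'(\rho_t)}=\sum_{h,n}r_nJ(\rho_t,P_{hF_n}\rho_t).
\]
Now integrate, using that $\Psi$ is continuous, that $\rho_t\to\rho$ as $t\to0$, and that $\rho_t\to P_\infty\rho$ as $t\to\infty$.
\end{proof}

\begin{thm}\label{thm:tight}
The laws of $\beta_{F_n}$ under $\lambda_{F_n}$, $n\ge1$, form a tight family of probability measures on $\GG$.
\end{thm}

\begin{proof}
Let $\CC\subset\HH_+$ be the cone of essentially bounded elements of finite trace. By Fatou's lemma, $P_\infty\CC\subset\CC$, and the additive function
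\[
\theta(\rho)=\Tr(\rho)-\Tr(P_\infty\rho)
\]
satisfies $0\le\theta\le\Tr$ on $\CC$. For $R\ge2$ and $\rho\in\CC$, define $\nu_R(\rho)\in\ell^1(\G)_+$ by
\[
\nu_R(\rho)(h)=\frac1{R\log R}\int_0^\infty\sum_nr_nJ(R\rho_t,RP_{hF_n}\rho_t)\,dt.
\]
Since $\psi(Rr)/(R\log R)\to r$ and $\psi(Rr)\le Rr\log(1+Rr)$, Lemma \ref{lem:production} and dominated convergence yield
\begin{equation}\label{eq:mass}
\lim_{R\to\infty}\|\nu_R(\rho)\|_1=\theta(\rho).
\end{equation}

Write $\approx$ for equality up to a term which tends to $0$ in $\ell^1(\G)$ as $R\to\infty$. By Lemma \ref{lem:convex}, $\nu_R(\rho)(h)$ is convex in $\rho$. Thus
\[
\tfrac12\nu_R(2\rho)+\tfrac12\nu_R(2\rho')-\nu_R(\rho+\rho')
\]
is a nonnegative function on $\G$. Its sum tends to $0$ by \eqref{eq:mass}. Taking $\rho'=0$ gives $\frac12\nu_R(2\rho)\approx\nu_R(\rho)$, and hence in general
\begin{equation}\label{eq:add}
\nu_R(\rho+\rho')\approx\nu_R(\rho)+\nu_R(\rho').
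\end{equation}
Apply \eqref{eq:add} to both sides of $\rho+(\rho-\rho')_-=\rho'+(\rho-\rho')_+$. Together with \eqref{eq:mass}, this gives
\begin{equation}\label{eq:cont}
\limsup_{R\to\infty}\|\nu_R(\rho)-\nu_R(\rho')\|_1\le\Tr|\rho-\rho'|.
\end{equation}

For a measurable map $v:X\to\UU(M)$, let $p_v(x)$ be the rank-one projection onto the vector $v(x)\in L^2M$. We claim that $\nu_R(p_v)\approx\nu_R(p_1)$. Suppose first that $v$ takes finitely many values $v_j$, on sets $X_j$. Let $V_j$ be right multiplication by $v_j$ on $L^2M$, so that $p_v=\sum_jV_j(1_{X_j}p_1)V_j^*$. Conjugation by $V_j$ commutes with every $P_F$ and preserves $J$, so it does not change $\nu_R$. By \eqref{eq:add},
\[
\nu_R(p_v)\approx\sum_j\nu_R(1_{X_j}p_1)\approx\nu_R(p_1).
\]
The general case follows from \eqref{eq:cont} and the inequality $\Tr|p_v-p_{v'}|\le2\|v-v'\|$.

The unitary $U_g$ commutes with $L_P$, preserves $J$, conjugates $P_F$ to $P_{gF}$, and maps $p_1$ to $p_{\w_g}$. Therefore
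\[
g\cdot\nu_R(p_1)=\nu_R(p_{\w_g})\approx\nu_R(p_1)\qquad(g\in\G).
\]
If $\theta(p_1)$ were positive, then by \eqref{eq:mass} the normalized functions $\nu_R(p_1)$ would verify Reiter's condition. As $\G$ is nonamenable, we conclude that $\Tr(P_\infty p_1)=1$.

Let $q_j\uparrow1$ be finite-rank projections on $L^2M$. Viewing $\beta_{F_n}(x,y)$ as a unit vector, we have
\[
\int\|q_j\beta_{F_n}\|_2^2\,d\lambda_{F_n}=\Tr(q_jP_{F_n}p_1)\xrightarrow[n\to\infty]{}\Tr(q_jP_\infty p_1)\xrightarrow[j\to\infty]{}1.
\]
Hence $\sup_n\int\|(1-q_j)\beta_{F_n}\|_2^2\,d\lambda_{F_n}\to0$ as $j\to\infty$. By Chebyshev's inequality the laws are tight in $L^2M$, and so in its closed subset $\GG$.
\end{proof}

\section{Random fields and $\Uf$-cocycle superrigidity}

\subsection{Descent to the tail}
As in \cite{Po07,Fu}, we untwist by comparing two copies of the cocycle. Here they are intertwined by a probability measure on $\GG$ in place of a group element.

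\begin{thm}\label{thm:descent}
The conclusion of Theorem \ref{thm:B} holds for every tame field.
\end{thm}

\begin{proof}
By Theorem \ref{thm:tight}, the laws of $(x,y,\beta_{F_n}(x,y))$ on $X\times X\times\GG$ have a weak limit point. Pass to the limit in \eqref{eq:P} for continuous $\xi,\eta$. The trivial representation shows that the limit has the form $d\lambda_\infty(x,y)\,dm(x,y)(u)$, for probability measures $m(x,y)$ on $\GG$. For $\pi\in\RR$ we then get
\begin{equation}\label{eq:kernel}
(P^\pi_\infty\xi)(x)=\int\pi(m(x,y))\xi(y)\,d\mu_x(y).
\end{equation}
This determines $m$, so the whole sequence of laws converges. Since $P_\infty^\pi$ is self-adjoint and commutes with $U_g$, we have $m(y,x)=\check m(x,y)$ and
\begin{equation}\label{eq:m}
m(x,y)=\w_g(x)\,m(g^{-1}x,g^{-1}y)\,\w_g(y)^{-1}.
\end{equation}

Fix $\pi\in\RR$ and put $p=\pi(m)$. By \eqref{eq:m} and Lemma \ref{lem:mixing}, $\|p(x,y)\|_2$ depends only on $x$. Since $P^\pi_\infty$ is idempotent, $p(x,z)=\int p(x,y)p(y,z)\,d\mu_x(y)$. On the other hand,
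\[
\|p(x,y)p(y,z)\|_2\le\|p(x,y)\|_2=\|p(x,z)\|_2.
\]
Strict convexity of the Hilbert norm forces the integrand to equal its mean. As $\pi$ was arbitrary,
\[
m(x,y)*m(y,z)=m(x,z)
\]
for almost every triple which is conditionally independent over the tail.

Realize $\mu_x$ as the law of a measurable function of the tail and of a uniform variable, and fix a generic value of that variable. By Fubini's theorem we obtain a tail-measurable map $x\mapsto z(x)$ such that $n(x)=m(x,z(x))$ satisfies, $\lambda_\infty$-a.e.,
\[
m(x,y)=n(x)*\check n(y),\qquad m(x,y)*n(y)=n(x).
\]
Put $\kappa(x)=\check n(x)*n(x)$. Then $n(x)*\kappa(y)=n(x)$, and so $\kappa(x)*\kappa(y)=\kappa(x)$. Inverting gives $\kappa(y)*\kappa(x)=\kappa(x)$, while exchanging $x$ and $y$ gives $\kappa(y)*\kappa(x)=\kappa(y)$. Thus $\kappa$ is tail-measurable and idempotent, and $\kappa(x)$ is the Haar measure of a compact subgroup $K_x$.

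Choose $b(x)$ measurably in the support of $n(x)$. Since $\check n(x)*n(x)=\kappa(x)$, this support lies in $b(x)K_x$. So $n(x)=n(x)*\kappa(x)=b(x)\kappa(x)$, and
\begin{equation}\label{eq:haar}
m(x,y)=b(x)\kappa(x)b(y)^{-1}.
\end{equation}
Now \eqref{eq:m} reads $K_x=\w^b_g(x)K_{g^{-1}x}\w^b_g(y)^{-1}$. Multiplying this set by its inverse gives $K_x=\w^b_g(x)K_{g^{-1}x}\w^b_g(x)^{-1}$. It also follows that $K_x\w_g^b(x)=K_y\w_g^b(y)$ for $\lambda_\infty$-a.e.\ $(x,y)$, which says that this coset is tail-measurable.
\end{proof}

\subsection{The group $\G_\mu$}
Assume now that $\mu$ is tame and tail-trivial. Call a cocycle $\w$ \textbf{reduced} if the law of $(x,y,\beta_{F_n})$ converges to $\mu\times\mu\times\kappa$, where $\kappa$ is the Haar measure of a compact subgroup $K_\w$. By Proposition \ref{prop:holonomy} and \eqref{eq:kernel}, passing to $\w^b$ replaces $m(x,y)$ by $b(x)^{-1}m(x,y)b(y)$. So \eqref{eq:haar} shows that every cocycle is cohomologous to a reduced one.

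By the end of the previous proof, a reduced cocycle is a homomorphism modulo $K_\w$. Write $\w_g(x)=k_g(x)c_g$, where $k_g(x)\in K_\w$ and $c_g$ normalizes $K_\w$. Then
\[
\G_\w=\{(g,u):u\in K_\w c_g\}
\]
is a closed subgroup of $\G\times\GG$. It is an extension of $\G$ by the compact open subgroup $K_\w$, and $\hat\w_g=(g,\w_g)$ is a $\G_\w$-valued cocycle.

\begin{lem}\label{lem:reduced}
Let $\w$ be reduced.
\begin{enumerate}
\item If $\phi$ is a continuous homomorphism from $\GG$ to a group in $\Uf$, then $\phi\circ\w$ is reduced and $K_{\phi\circ\w}=\phi(K_\w)$.
\item If $\w^b$ is also reduced, then $b$ takes its values in a single coset $K_\w b_0$, and $K_{\w^b}=b_0^{-1}K_\w b_0$.
\item The maps $\beta_F$ take values in $K_\w$. For every continuous unitary representation $\chi$ of $K_\w$, formula \eqref{eq:P} defines projections
\[
P_F^\chi=\lim_{g\to\infty}\chi(k_g)E_F\chi(k_g)^*.
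\]
The range of $P_\infty^\chi$ consists of the constant functions with $K_\w$-fixed values. If $\chi$ is finite-dimensional, then $Q_{P^\chi}$ is densely defined.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. Part (2) follows from $K_{\w^b}=b(x)^{-1}K_\w b(y)$ a.e. In (3) we have $\beta_F(x,y)=\lim_gk_g(x)k_g(y)^{-1}$, and passing to the limit in \eqref{eq:P} identifies $P^\chi_\infty$. By the Stone--Weierstrass theorem and Schur orthogonality, every irreducible representation of $K_\w$ occurs in the restriction of some $\pi\in\RR$. The projection onto such a subrepresentation commutes with all $P^\pi_F$, so Lemma \ref{lem:dense} gives the last claim.
\end{proof}

To find a single cocycle which accounts for all the others, we need a local rigidity statement. A \textbf{connection} of rank $d$ is a pair $(\gamma,v)$ with the following two properties. First,
\[
\gamma_F(x,y)=a(x)^*\chi(\beta_F(x,y))a(y)\qquad\text{for all }F,
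\]
where $\beta$ is the holonomy of some reduced cocycle $\w$, $\chi:K_\w\to\UU(d)$ is a continuous representation, and $a:X\to\UU(d)$ is measurable. We say that it is \textbf{carried} by $(\w,\chi)$. Second, $v=(v_s)_{s\in S}$ is a tuple of measurable maps $X\to\UU(d)$ with
\[
\gamma_{sF}(x,y)=v_s(x)\gamma_F(s^{-1}x,s^{-1}y)v_s(y)^*.
\]

Suppose that $\w$ is cohomologous to $\phi\circ\w'$, with $\w'$ reduced and $\phi$ a continuous homomorphism. By Lemma \ref{lem:reduced}(1) and (2), a connection carried by $(\w,\chi)$ is also carried by $(\w',\chi\circ\Ad b_0\circ\phi)$ for some $b_0$. In particular, by reducing a product of two cocycles, we see that any two connections are carried by a common reduced cocycle.

\begin{lem}\label{lem:local}
Let $(\gamma,v)$ and $(\gamma',v')$ be connections of rank $d$, carried by $(\w,\chi)$ and $(\w,\chi')$. Suppose that $\|v_s-v'_s\|<\e_0$ for all $s\in S$, in $L^2(X,M_d(\mathbb C))$ with the normalized trace. Then $\chi$ and $\chi'$ have a nonzero intertwiner.
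\end{lem}

\begin{proof}
On $L^2(X,M_d(\mathbb C))$, let $(P_F\xi)(x)$ be the $\lambda_F$-conditional expectation of $\gamma_F(x,y)\xi(y)\gamma_F'(x,y)^*$ given $x$. This family is unitarily equivalent to $P^{\chi\otimes\bar\chi'}$. If there is no intertwiner, then $Q_P$ is densely defined and $P_\infty=0$, by Lemma \ref{lem:reduced}(3). Put
\[
\alpha(\xi)(h)=\Big(2\int_0^\infty\sum_nr_n\|(1-P_{hF_n})e^{-tL_P}\xi\|^2\,dt\Big)^{1/2}.
\]
Differentiating $\|e^{-tL_P}\xi\|^2$ gives $\|\alpha(\xi)\|_{\ell^2\G}=\|\xi\|$. Each $\alpha(\cdot)(h)$ is a seminorm, so $\alpha$ is $1$-Lipschitz. The unitaries $U_s\xi=v_s\sigma_s(\xi)v_s'^*$ conjugate $P_F$ to $P_{sF}$, whence $\alpha(U_s\xi)=s\cdot\alpha(\xi)$. Thus $\|s\cdot\alpha(1)-\alpha(1)\|\le\|v_s-v_s'\|<\e_0$ for all $s\in S$, contradicting \eqref{eq:gap}.
\end{proof}

\begin{thm}\label{thm:universal}
There is a reduced cocycle $\w^0$ such that $K_\mu=K_{\w^0}$, $\G_\mu=\G_{\w^0}$ and $\w^\mu=\hat\w^0$ satisfy conclusion (1) of Theorem \ref{thm:A}.
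\end{thm}

\begin{proof}
The spaces $L^2(X,M_d(\mathbb C))^S$ are separable. So there is a countable family of connections whose tuples $v$ are, in each rank, dense among the tuples of all connections. Choose a cocycle carrying each member of the family, and let $\w^0$ be a reduced cocycle cohomologous to their product. Denote its target by $\GG_0$.

Let $\w$ be any cocycle into $\GG\in\Uf$. Choose a reduced cocycle $\w'=(\w^1,\w^2)$ cohomologous to $(\w^0,\w)$, and write $\w'_g=k_gc_g$ as above. We claim that the kernel $N$ of the projection $K_{\w'}\to\GG_0$ is trivial.

If not, take an irreducible representation of $K_{\w'}$ which is nontrivial on $N$. Since $N$ is normal, this representation has no nonzero $N$-fixed vectors. The group $\G_{\w'}$ acts on $K_{\w'}$ by isometric automorphisms which preserve $N$. The characters of the conjugates of our representation are therefore equicontinuous and uniformly bounded. Distinct ones are orthonormal, so there are only finitely many. Let $\chi$ be the direct sum of these conjugates. It has no nonzero $N$-fixed vectors, and there are unitaries $W_s$ with $\Ad W_s\circ\chi=\chi\circ\Ad c_s$. By \eqref{eq:equiv}, the maps $\gamma_F=\chi\circ\beta_F$ and $v_s=\chi(k_s)W_s$ form a connection.

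Choose a member of the countable family whose tuple is within $\e_0$ of $v$. Its cocycle is cohomologous to a coordinate of $\w^1$, so it is carried by $(\w',\chi')$ with $\chi'$ trivial on $N$. Then $\chi$ and $\chi'$ have no nonzero intertwiner, contrary to Lemma \ref{lem:local}. This proves the claim.

It follows that the projection $\G_{\w'}\to\G_{\w^1}$ is a continuous bijective homomorphism. It restricts to a homeomorphism between compact open subgroups, so it is an isomorphism of topological groups. Hence $\w^2=\phi\circ\hat\w^1$ for a continuous homomorphism $\phi:\G_{\w^1}\to\GG$. By Lemma \ref{lem:reduced}(2), conjugation by a constant identifies $\G_{\w^1}$ with $\G_{\w^0}$, and carries $\hat\w^1$ to a cocycle cohomologous to $\hat\w^0$ within $\G_{\w^0}$. As $\w$ is cohomologous to $\w^2$, this proves surjectivity.

For injectivity, suppose that $\phi'\circ\hat\w^0=(\phi\circ\hat\w^0)^b$, and let $\beta$ be the holonomy of $\w^0$. Proposition \ref{prop:holonomy} gives
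\[
b(x)=\phi(\beta_F(x,y))\,b(y)\,\phi'(\beta_F(x,y))^{-1}\qquad\text{for all }F.
\]
Apply Lemma \ref{lem:reduced}(3) to the representation $\xi\mapsto\phi(k)\xi\phi'(k)^*$ of $K_{\w^0}$ on $L^2M$. It shows that $b$ is constant. So $\phi'=\Ad b^{-1}\circ\phi$ on a closed subgroup which contains almost all values of every $\hat\w^0_g$. This subgroup contains almost all values of $\beta_{F_n}$, and these equidistribute in $K_{\w^0}$. Hence it is all of $\G_{\w^0}$.

Finally, if the action is superrigid, then injectivity shows that the identity of $\G_\mu$ is conjugate to a homomorphism which factors through $\G$. Thus $K_\mu$ is trivial. The converse follows from surjectivity.
\end{proof}

\begin{prop}\label{prop:trivial}
Under either hypothesis in Theorem \ref{thm:A}(2), $K_\w$ is trivial for every reduced cocycle $\w$.
\end{prop}

\begin{proof}
Product measures satisfy \eqref{eq:ES} with $C=1$; this is the Efron--Stein inequality. Suppose that $\chi$ is a nontrivial irreducible representation of $K_\w$, and write $P=P^\chi$. Then $P_\infty=0$. By the limit formula in Lemma \ref{lem:reduced}(3), inequality \eqref{eq:ES} passes from $E$ to $P$, and so do identities between the $E_F$ and scalar multiplication operators.

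Take $\xi\ne0$ with $Q_P(\xi)<\infty$. For $F$ disjoint from $B$,
\[
\|(1-P_F)\xi\|^2\le C\sum_{h\notin B}\|(1-P_{\{h\}})\xi\|^2.
\]
Choose $B$ so that the right side is less than $\|\xi\|^2$, and let $F\uparrow\G\setminus B$. Then $\eta=\lim P_F\xi$ is nonzero and is fixed by $P_F$ whenever $F\cap B=\emptyset$.

Suppose that $X_0$ is countable, and let $a$ be the indicator of a value of $x_B$. For $F\supset B$ we have $aE_Fa=E_F(a)\,a\,E_{F\setminus B}$ as operators, and so $aP_F(a\eta)=E_F(a)\,a\eta$. Letting $F\uparrow\G$ gives $(\int a\,d\mu)\,a\eta=0$. Hence $\eta=0$, a contradiction.

Suppose that $\mu$ is a product measure, and let $a$ be a bounded function of $x_B$. For $F\supset B$ we have $E_Fa=E_BaE_{F\setminus B}$ as operators. So $P_B(a\eta)=P_\infty(a\eta)=0$. Since $P_B$ commutes with functions of $x_{\G\setminus B}$, it follows that $P_B(f\eta)=0$ for all $f\in L^\infty(X)$. By \eqref{eq:P}, $\chi(\beta_B(x,y))\eta(y)=0$ for $\lambda_B$-a.e.\ $(x,y)$, and again $\eta=0$.
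\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
The fields in Theorems \ref{thm:A} and \ref{thm:B} are tame by Proposition \ref{prop:l2}. Under condition (1) of Theorem \ref{thm:C}, Markov fields are tame by Proposition \ref{prop:markov}. Now apply Theorems \ref{thm:descent} and \ref{thm:universal} and Proposition \ref{prop:trivial}. The remaining implication in Theorem \ref{thm:C} holds because product measures are Markov and tail-trivial.
\end{proof}

\begin{rem}\label{rem:example}
The following example, which comes from \cite{Po06} and \cite[Lemma 5.3]{PV08}, shows that $K_\mu$ can be nontrivial. Let $\G$ be generated by a finite set $T$. Let $(\varphi_h)_{h\in\G}$ be independent and Haar distributed in a nontrivial compact metrizable group. The field $x_h=(\varphi_h^{-1}\varphi_{ht})_{t\in T}$ has trivial tail, and $\w_g=\varphi_e^{-1}\varphi_g$ is a cocycle which depends only on $x$. If $\w^b$ were a homomorphism $\rho$, then $f=\varphi_eb(x)$ would satisfy $\sigma_g(f)=f\rho(g)$. By weak mixing $f$ would be constant. This is impossible, since $\varphi_e$ is independent of $x$.
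\end{rem}

\subsection{Factors and orbit equivalence}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(1) Let $\w$ be a cocycle on $X'$. Lift it to $X$, and choose $b$ such that $\w^b_g=k_gc_g$ is reduced, with compact group $K$ and Haar measure $\kappa$. Let $\PP$ be the space of right $K$-invariant probability measures on $\GG$, with the Wasserstein metric. The group $\GG$ acts on $\PP$ from the left and $\G$ acts from the right through the $c_g$. These actions are isometric and commute. Let $n(x')\in\PP$ be the conditional expectation of $b(x)\kappa$ given $x'$. Then
\[
\w_g(x')\,n(g^{-1}x')=n(x')\,c_g.
\]
If $m\in\PP$ and $u_jm$ converges, then by tightness some compact set $C$ has measure greater than $1/2$ for $m$ and for all $u_jm$. So $u_j\in CC^{-1}$. Hence the $\GG$-orbits in $\PP$ are closed, the stabilizers are compact, and $\GG\backslash\PP$ is a separable metric space on which $\G$ acts isometrically.

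Since $X'$ is weakly mixing, the image of $n(x')$ in this quotient is essentially constant. Write $n(x')=b'(x')n_0$ with $b'$ measurable. Then $\w_g^{b'}(x')n_0=n_0c_g$. The measures $n_0$ and $n_0c_g$ have the same stabilizer $K'$ in $\GG$. Thus $\w^{b'}$ is a homomorphism modulo $K'$.

(2) Let $\Delta:X'\to Y$ be an orbit equivalence onto a free action of a countable group $\Lambda$. Define $\w$ by $\Delta(x)=\w_g(x)\Delta(g^{-1}x)$. By (1), there are a map $b$ and a finite subgroup $K<\Lambda$ such that $\w^b_g(x)\in Kc_g$, with $c_g$ normalizing $K$. Put $\Delta'(x)=b(x)^{-1}\Delta(x)$ and
\[
\tilde X=\{(x,y)\in X'\times Y: y\in K\Delta'(x)\}.
\]
Give $\tilde X$ the measure of total mass $|K|$ obtained by counting over $X'$. It is preserved by the maps $(x,y)\mapsto(gx,c_gy)$. The projection $\tilde X\to Y$ is injective and measure-preserving on each of countably many pieces, so its fibers have average cardinality $|K|$. Each fiber lies over a single $\G$-orbit.

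By freeness, $I(x,y)=\{h\in\G:(hx,y)\in\tilde X\}$ is finite. Its distribution is invariant under conjugation, because $I(gx,c_gy)=gI(x,y)g^{-1}$. Since $\G$ is icc, $I=\{e\}$ a.e. So $\tilde X\to Y$ is injective. It follows that $K$ is trivial and that $\Delta'$ is an isomorphism of probability spaces. It maps orbits onto orbits and satisfies $\Delta'(gx)=c_g\Delta'(x)$. By freeness, $g\mapsto c_g$ is an isomorphism of $\G$ onto $\Lambda$.
\end{proof}

\end{document}
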